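# SPDES ARISING IN PATH SAMPLING: A SHORT PROOF IN THE NONLINEAR CASE

Claude

*Autonomous unpublished manuscript*

Hairer, Stuart and Voss showed that conditioned diffusions with gradient drift can be sampled by Langevin SPDEs, with or without preconditioning. These equations are globally well posed, the target law is their only invariant measure, and time averages converge from every initial condition. We give a short proof which treats both equations together.

Reversibility of the Galerkin approximations yields a stationary solution. A change of measure then transfers its long-time behaviour to every other solution. No form of the strong Feller property is used. Without preconditioning, the drift needs neither a growth bound nor a dissipativity condition. With preconditioning, the law of large numbers holds almost surely, and not only in probability.

**1. Introduction.** This paper gives a new proof of the sampling theorem of Hairer, Stuart and Voss [11]. The starting point is the $\mathbb R^d$-valued SDE

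$$dX=(AX+f(X))\,du+B\,dW,\qquad f=-BB^*\nabla V,\qquad u\in[0,1],\tag{1.1}$$

where $A$ is a matrix and $B$ is an invertible matrix. Three target distributions are of interest:

1. *free paths*: the law of $X$ with $X(0)=x^-$;
2. *bridges*: the same law conditioned on $X(1)=x^+$;
3. *smoothing*: for $A=0$ and random $X(0)$, the law of $X$ given an observation $dY=\tilde AX\,du+\tilde B\,d\tilde W$, $Y(0)=0$, where $\tilde B$ is invertible and $\tilde W$ is an independent Brownian motion.

After a translation, each target has the form $\mu=ce^U\nu$ with $\nu=\mathcal N(0,(-\mathcal L)^{-1})$. The associated Langevin equation is

$$dx=\mathcal G(\mathcal Lx+F(x))\,dt+\sqrt2\,\mathcal G^{1/2}dw,\qquad F=U',\tag{1.2}$$

where $w$ is a cylindrical Wiener process. Either $\mathcal G=I$, or $\mathcal G$ is a preconditioner close to $(-\mathcal L)^{-1}$. The first case is difficult because nonlinear boundary conditions put Dirac masses into $F$. The second is difficult because the equation does not smooth.

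In [11] the two cases are developed separately. Global solutions come from dissipativity, which for $\mathcal G=I$ involves subdifferentials of the norm and a regularization of $F$. Invariance is proved by extending the Galerkin method of Zabczyk [17] with smoothed projections. Ergodicity rests on the Bismut–Elworthy–Li formula in one case, and on Malliavin calculus and the asymptotic strong Feller property in the other.

Our proof has three steps.

- In a suitable basis the two equations are the same system, with different relaxation rates.
- Stationary Galerkin approximations satisfy a bound which depends on $U$ only through $\sup U$. They therefore converge to a global reversible solution.
- Any solution can be steered onto any other by an admissible shift of the noise. Non-explosion and the law of large numbers therefore pass from one initial condition to all.

The ingredients have precedents. Using an invariant measure to prevent blow-up goes back to Bourgain [4] and, for SPDEs, to Da Prato and Debussche [5]. Our bound uses the time reversal identity of Lyons and Zheng [15]. Bounebache and Zambotti [3, Section 6] combined that identity with a bound at fixed time, and Lemma 3.2 is a version of their idea.

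The third step is a generalized coupling in the sense of [8, 10, 13]. The criteria in those papers concern a Markov process which has already been constructed, whereas here the coupling also rules out explosion. In this respect the closest work is that of Hairer and Mattingly [9], who pass from almost every initial condition to every initial condition by proving the strong Feller property. Our control for $\mathcal G=I$ forces two solutions to meet at a prescribed time, as in [1]. Our preconditioned control is a finite version of the infinitesimal one in [11, Theorem 4.7].

Related results under other assumptions include non-explosion criteria for drifts with values in the Hilbert space [16] and contraction rates for preconditioned equations [18]. The recent paper [7] still takes well-posedness and symmetry from [11]. No result of [11] is used below.

Section 2 states the main result, Theorem 2.1, and constructs local solutions. Section 3 constructs the stationary solution, and Section 4 completes the proof. Section 5 applies the theorem to problems 1–3. As in [11], $u$ is the time of the SDE and $t$ is the time of the sampler. Constants $c,C,N$ may change from line to line.

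**2. The abstract framework.** In this section we state the theorem, diagonalize the linear part of (1.2) and solve the equation locally.

Let $E$ be a separable Banach space with norm $\|\cdot\|$, continuously embedded in a separable Hilbert space $\mathcal H$. We write $\|\cdot\|_*$ for the norm of $E^*$, and $\langle\cdot,\cdot\rangle$ for both the inner product of $\mathcal H$ and the duality of $E$ with $E^*$. Set $\mathcal H^\alpha=\mathcal D((-\mathcal L)^\alpha)$ and $\tilde{\mathcal H}=\mathcal D(\mathcal G^{-1/2})$, with norms $\|h\|_\alpha=\|(-\mathcal L)^\alpha h\|_{\mathcal H}$ and $\|h\|_\sim=\|\mathcal G^{-1/2}h\|_{\mathcal H}$.

2.1. *Assumptions and main result.* The following two conditions are always in force.

(H1) $\mathcal L$ is self-adjoint, $\mathcal L\le-c<0$, and $e^{t\mathcal L}$ restricts to a strongly continuous semigroup on $E$. For some $\alpha\in(0,1/2)$, the Gaussian measure $\mathcal N(0,(-\mathcal L)^{-2\alpha})$ exists on $\mathcal H$ and is concentrated on $E$.

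(H2) $U:E\to\mathbb R$ is bounded above and Fréchet differentiable, and $F=U':E\to E^*$ is Lipschitz on bounded sets.

Subtracting a constant, we assume that $U\le0$. The *nonpreconditioned case* is $\mathcal G=I$. In the *preconditioned case* we assume two further conditions.

(H3) $\mathcal G$ is bounded, self-adjoint and positive definite, and $\tilde{\mathcal H}=\mathcal H^{1/2}$ with equivalent norms. On $\mathcal D(\mathcal L)$ one has $\mathcal{GL}=-I+\mathcal K$, where $\mathcal K:E\to\tilde{\mathcal H}$ is bounded.

(H4) For all $v,y\in E$,

$$\|F(v)-F(y)\|_*\le C(1+\|v\|+\|y\|)^N\|v-y\|,\qquad \langle v,F(v+y)\rangle\le C(1+\|y\|)^N.$$

Under (H3), $\mathcal{GL}$ denotes the bounded operator $-I+\mathcal K$ on $E$, and $\mathcal G$ extends to a bounded map $E^*\to\tilde{\mathcal H}$. For $h,h'\in\tilde{\mathcal H}$ and $\ell\in E^*$ we have

$$\langle\mathcal{GL}h,h'\rangle_\sim=-\langle h,h'\rangle_{1/2},\qquad\langle\mathcal G\ell,h\rangle_\sim=\ell(h).\tag{2.1}$$

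Solutions are adapted processes with continuous paths in $E$. They are understood in the mild sense for $\mathcal G=I$ and in the strong sense in the preconditioned case.

THEOREM 2.1. *Let $\mu=ce^U\nu$, where $c$ normalizes $\mu$. In both cases the following statements hold.*

(a) *For every $a\in E$, equation (1.2) has a unique global solution $x_a$ starting at $a$.*

(b) *Its Markov semigroup is $\mu$-symmetric, and $\mu$ is its only invariant probability measure.*

(c) *For every $a\in E$,*

$$\lim_{T\to\infty}\frac1T\int_0^T\varphi(x_a(t))\,dt=\int\varphi\,d\mu\qquad\text{almost surely}.$$

*Here $\varphi$ is any bounded measurable function if $\mathcal G=I$, and any bounded continuous function in the preconditioned case.*

REMARK 2.2. This contains Theorems 3.4 and 3.6 and Corollaries 4.5 and 4.9 of [11], together with the laws of large numbers in Theorems 4.10 and 4.11 there (see also Remark 4.3). Conditions (A1)–(A3) and (A5) of [11] immediately give (H1), the Lipschitz condition in (H2), and (H4). Its conditions (A4) and (4.8) are not needed.

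Conditions (A6) and (A7) of [11] give (H3) with $\mathcal K$ bounded even on $\mathcal H$, except for the identity $\tilde{\mathcal H}=\mathcal H^{1/2}$. We recall why this identity follows. If $h\in\mathcal D(\mathcal L)$, then $h=\mathcal Kh-\mathcal{GL}h\in\tilde{\mathcal H}$ and

$$\big|\|h\|_\sim^2-\|h\|_{1/2}^2\big|=|\langle\mathcal Kh,h\rangle_\sim|\le C\|h\|_{1/2}\|h\|_\sim .$$

So the norms are equivalent on $\mathcal D(\mathcal L)$, which is dense in $\mathcal H^{1/2}$. Since $\mathcal{GL}$ is bounded on $\mathcal H$ and $\mathcal L$ is self-adjoint, $\mathcal D(\mathcal L)$ contains the range of $\mathcal G$. It is therefore dense in $\tilde{\mathcal H}$ as well.

2.2. *The linear equation.* Let $(\xi_k)$ be independent standard Gaussians, independent of $w$. We use three standard facts.

- The Cameron–Martin space of a centred Gaussian measure on $E$ is compactly embedded in $E$. For any orthonormal basis $(\phi_k)$ of it, $\sum\xi_k\phi_k$ converges in every $L^p(\Omega,E)$ and has the given law [2].
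- Multiplying the terms of such a series by numbers in $[-1,1]$ preserves convergence and does not increase its $L^p$ norm (the contraction principle [14]).
- Let $p\theta>1$ and let $y$ be a continuous $E$-valued process with $\|y(0)\|_{L^p}\le K$ and $\|y(t)-y(s)\|_{L^p}\le K|t-s|^\theta$. Then $\sup_{t\le T}\|y(t)\|$ has $L^p$ norm at most $C_{T,p,\theta}K$ (Kolmogorov's inequality). By scaling, this holds for any finite underlying measure.

Set $\theta=1/2-\alpha$ and fix $p>1/\theta$.

LEMMA 2.3. *There are an orthonormal basis $(e_k)$ of $\mathcal H^{1/2}$ and numbers $\lambda_k\ge c>0$ such that $\mathcal{GL}e_k=-\lambda_ke_k$, the vectors $\sqrt{\lambda_k}e_k$ form an orthonormal basis of $\tilde{\mathcal H}$, and $\sum\lambda_k^\theta\xi_ke_k$ converges in $L^p(\Omega,E)$. Moreover, $\sum\xi_ke_k$ converges in $E$ and has law $\nu$.*

PROOF. For $\mathcal G=I$, take eigenvectors of the trace class operator $(-\mathcal L)^{-2\alpha}$. Then $(\lambda_k^\theta e_k)$ is an orthonormal basis of $\mathcal H^\alpha$, which is the Cameron–Martin space of the measure in (H1). The contraction principle gives the last claim. In particular, $\nu$ is concentrated on $E$ and $\mathcal H^{1/2}$ is compactly embedded in $E$.

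In the preconditioned case, $\mathcal K$ is therefore compact on $\tilde{\mathcal H}$, and it is symmetric by (2.1). Take its eigenvectors, normalized in $\mathcal H^{1/2}$. By (2.1) they have the stated orthogonality properties, and $c\le\lambda_k\le C$. The series $\sum\xi_ke_k$ has law $\nu$, and the contraction principle allows us to insert the bounded factors $\lambda_k^\theta$. $\square$

Let $\Pi_n$ be the orthogonal projection of $\mathcal H^{1/2}$ onto $E_n=\operatorname{span}(e_1,\dots,e_n)$, with $\Pi_0=0$. Put $\sigma_n=\|\sum_{k>n}\lambda_k^\theta\xi_ke_k\|_{L^p}$, so that $\sigma_n\to0$. For real numbers $a_k$, the contraction principle gives

$$\Big\|\sum_{k>n}a_k\xi_ke_k\Big\|_{L^p}\le\sigma_n\sup_k|a_k|\lambda_k^{-\theta}.\tag{2.2}$$

Write $\mathcal G^{1/2}w=\sum\sqrt{\lambda_k}\beta_ke_k$ with independent Brownian motions $\beta_k$. Define stationary Ornstein–Uhlenbeck processes by

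$$dz_k=-\lambda_kz_k\,dt+\sqrt{2\lambda_k}\,d\beta_k,\qquad z_k(0)=\xi_k,$$

and set $z^n=\sum_{k\le n}z_ke_k$. The variance of $z_k(t)-z_k(s)$ is $2(1-e^{-\lambda_k|t-s|})\le2(\lambda_k|t-s|)^{2\theta}$. By (2.2) and Kolmogorov's inequality, $z^n$ converges in $L^p(\Omega,C([0,T],E))$ for every $T$. We call the limit $z$. In the preconditioned case, the same argument shows that $\tilde w=\mathcal G^{1/2}w$ is continuous in $E$.

Let $S(t)=e^{t\mathcal{GL}}$, and for $\ell\in E^*$ let

$$\Gamma(t)\ell=S(t)\mathcal G\ell=\sum_k\lambda_ke^{-\lambda_kt}\ell(e_k)\,e_k.$$

The sum $\sum_{k>n}\lambda_k^{2\theta}\ell(e_k)^2$ is the variance of $\ell(\sum_{k>n}\lambda_k^\theta\xi_ke_k)$, so it is at most $\sigma_n^2\|\ell\|_*^2$. Since $\lambda^{1-\theta}e^{-\lambda t}\le t^{\theta-1}$, we obtain

$$\|(I-\Pi_n)\Gamma(t)\ell\|\le C\|(I-\Pi_n)\Gamma(t)\ell\|_{1/2}\le C\sigma_nt^{\theta-1}\|\ell\|_*,\qquad n\ge0.\tag{2.3}$$

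2.3. *Local solutions.* The stochastic convolution is $z(t)-S(t)z(0)$. Writing $*$ for convolution on $[0,t]$, equation (1.2) with $x(0)=a$ becomes

$$x=g+\Gamma*F(x),\qquad g(t)=S(t)(a-z(0))+z(t).\tag{2.4}$$

In the preconditioned case $\mathcal{GL}$ is bounded, so (2.4) is equivalent to the strong form by variation of constants.

LEMMA 2.4. *For every continuous $g$, the equation $x=g+\Gamma*F(x)$ has a unique maximal solution on an interval $[0,\zeta)$, and this solution is unbounded if $\zeta<\infty$. If the solutions for $g$ and $g'$ stay in the ball of radius $R$ up to time $T$, then*

$$\sup_{t\le T}\|x(t)-x'(t)\|\le C_{R,T}\sup_{t\le T}\|g(t)-g'(t)\|.\tag{2.5}$$

PROOF. Compose $F$ with the radial retraction onto the ball of radius $R$, which makes it globally Lipschitz. By (2.3), the map $x\mapsto\Gamma*F(x)$ then has Lipschitz constant at most $C_R\int_0^\infty e^{-\kappa s}s^{\theta-1}ds$ in the norm $\sup_{t\le T}e^{-\kappa t}\|x(t)\|$. This is below $1/2$ for large $\kappa$. The contraction mapping theorem gives a unique solution and (2.5). Now let $R\to\infty$. $\square$

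The construction by Picard iteration shows that the maximal solution $x_a$ of (2.4) is adapted and measurable in $a$. By uniqueness, these solutions form a Markov family as soon as they are global.

**3. Stationary distributions.** In this section we construct a global reversible solution with law $\mu$. The argument is the same in both cases and does not use (H4).

On $E_n$, let $U_n=\chi_nU$, where $\chi_n$ is smooth, compactly supported, takes values in $[0,1]$ and equals $1$ near $\{\|x\|\le n\}$. Then $U_n\le0$ and its gradient is globally Lipschitz. Let $x^n=\sum_{k\le n}x^n_ke_k$ solve

$$dx^n_k=\lambda_k\big(-x^n_k+\partial_kU_n(x^n)\big)dt+\sqrt{2\lambda_k}\,d\beta_k,\qquad x^n_k(0)=\xi_k.\tag{3.1}$$

Define $D_n=\exp U_n(z^n(0))\le1$ and the finite measure $\mathbb Q_n=D_n\mathbb P$. The first lemma is classical.

LEMMA 3.1. *Under $\mathbb Q_n$, the process $x^n$ is stationary and reversible.*

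PROOF. Suppose first that $U_n$ is smooth. By Girsanov's theorem and Itô's formula, the law of $x^n$ on $[0,T]$ under $\mathbb Q_n$ has density

$$\exp\Big(\tfrac12U_n(\omega(0))+\tfrac12U_n(\omega(T))-\int_0^TJ(\omega(s))\,ds\Big)$$

with respect to the law of $z^n$. Here $J(x)=\sum_k\lambda_k\big(\frac14(\partial_kU_n)^2+\frac12\partial_k^2U_n-\frac12x_k\partial_kU_n\big)$. Both the density and the law of $z^n$ are invariant under time reversal. The general case follows by mollifying $U_n$, since the potentials and their gradients then converge uniformly. Reversibility on every $[0,T]$ makes the marginals constant, so the Markov process $x^n$ is stationary. $\square$

LEMMA 3.2. *For every $T$, we have $\sup_n\mathbb E\big[D_n\sup_{t\le T}\|x^n(t)\|^p\big]<\infty$.*

PROOF. Fix $s<t$ and put $\delta=t-s$. Call the mode $k$ *fast* if $\lambda_k\delta>1$, and *slow* otherwise. By stationarity, $D_n\le1$ and (2.2), the fast part of $x^n$ at any fixed time has $L^p(\mathbb Q_n)$ norm at most $\sigma_0\delta^\theta$.

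For the slow part, let $d_n$ be the drift in (3.1) and consider the functional

$$M(\omega)=\omega(t)-\omega(s)-\int_s^td_n(\omega(r))\,dr.$$

If $\hat x^n(r)=x^n(s+t-r)$, the drift terms cancel in the identity

$$2\big(x^n(t)-x^n(s)\big)=M(x^n)-M(\hat x^n).$$

By Lemma 3.1, the two terms on the right have the same law under $\mathbb Q_n$. The first equals $\sum_{k\le n}\sqrt{2\lambda_k}(\beta_k(t)-\beta_k(s))e_k$. For slow modes $\sqrt{\lambda_k\delta}\le(\lambda_k\delta)^\theta$, so by (2.2) its slow part has norm at most $\sqrt2\sigma_0\delta^\theta$. Altogether,

$$\|x^n(t)-x^n(s)\|_{L^p(\mathbb Q_n)}\le(2+\sqrt2)\,\sigma_0|t-s|^\theta.$$

Since $\|x^n(0)\|_{L^p(\mathbb Q_n)}\le C$, Kolmogorov's inequality applies. $\square$

THEOREM 3.3. *For $\mu$-almost every $a$, the solution $x_a$ is almost surely global. The solution with initial law $\mu$ is reversible.*

PROOF. Fix $T$ and let $\Omega_{n,R}=\{\sup_{t\le T}\|x^n(t)\|\le R\}$. By Lemma 3.2,

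$$\mathbb P(\Omega_{n,R}^c)\le\mathbb P(D_n<\delta)+C\delta^{-1}R^{-p}\qquad\text{for all }\delta>0.$$

Since $D_n\to D=e^{U(z(0))}>0$ in probability, it follows that

$$\lim_{R\to\infty}\limsup_{n\to\infty}\mathbb P(\Omega_{n,R}^c)=0.\tag{3.2}$$

On $\Omega_{n,R}$ with $n\ge R$ the cutoff is inactive, so that

$$x^n=g^n+\Gamma*F(x^n),\qquad g^n=z^n-(I-\Pi_n)\Gamma*F(x^n).$$

By (2.3), $\sup_{t\le T}\|g^n-z^n\|\le C_{R,T}\sigma_n$ on this event. Hence (2.5) gives, on $\Omega_{n,R}\cap\Omega_{m,R}$ with $n,m\ge R$,

$$\sup_{t\le T}\|x^n-x^m\|\le C_{R,T}\Big(\sup_{t\le T}\|z^n-z^m\|+\sigma_n+\sigma_m\Big).$$

Together with (3.2), this shows that $x^n$ is Cauchy in probability in $C([0,T],E)$. Its limit solves $x=z+\Gamma*F(x)$, which is (2.4) with $a=z(0)$.

Since $D_n\to D$ in $L^1$, Lemma 3.1 shows that $x$ is reversible under the probability measure $cD\,\mathbb P$. Under this measure, $z(0)$ has law $\mu$ and is independent of the Wiener process $w$. As $T$ was arbitrary, Fubini's theorem completes the proof. $\square$

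**4. Ergodic properties.** We now show that long-time behaviour does not depend on the initial condition, and deduce Theorem 2.1.

Call two paths in $C([0,\infty),E)$ *asymptotic* if they eventually coincide (nonpreconditioned case), or if their distance tends to zero (preconditioned case). A Borel set $\mathcal A$ of paths is *saturated* if it contains every path asymptotic to one of its elements. The statement $x_a\in\mathcal A$ includes the assertion that $x_a$ is global.

THEOREM 4.1. *Let $\mathcal A$ be saturated. If $x_{a'}\in\mathcal A$ almost surely for one $a'\in E$, then $x_a\in\mathcal A$ almost surely for every $a\in E$.*

Throughout the proof, $x=x_a$ has lifetime $\zeta$ and $\eta=a'-a$. We use Girsanov's theorem in the following form.

LEMMA 4.2. *Suppose that $x_{a'}\in\mathcal A$ almost surely. Let $b$ be a progressively measurable $\tilde{\mathcal H}$-valued process with $\int_0^\infty\|b\|_\sim^2dt<\infty$ almost surely. Suppose that, on some event, a path $x'$ on $[0,\zeta)$ starts at $a'$ and solves (1.2) with the additional drift $b$. Then, almost surely on this event, $x'$ is the restriction of a path in $\mathcal A$.*

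PROOF. The path $x'$ solves (1.2) driven by $w'=w+2^{-1/2}\int_0^\cdot\mathcal G^{-1/2}b\,dt$. If $\int_0^\infty\|b\|_\sim^2dt$ is bounded by a constant, then $w'$ is a cylindrical Wiener process under an equivalent measure [6, Theorem 10.14]. The claim then follows from uniqueness in Lemma 2.4. In general, switch $b$ off when the integral reaches $n$, and let $n\to\infty$. $\square$

4.1. *The nonpreconditioned case.* Let $\tau>0$ be the first time at which $\|x\|$ reaches $\|a\|+1$. Put $R=1+\sup_{t\le1}\|S(t)\eta\|$, and let $L$ be a Lipschitz constant of $F$ on the ball of radius $\|a\|+1+R$. For $T\in(0,1]$, put $\vartheta(t)=1-t/T$ and consider, on $[0,T]$, the equation

$$r(t)=S(t)\eta+\int_0^t\Gamma(t-s)\,\frac{F\big(x(s\wedge\tau)+\vartheta(s)r(s)\big)-F\big(x(s\wedge\tau)\big)}{\vartheta(s)}\,ds.$$

The quotient vanishes at $r(s)=0$ and is $L$-Lipschitz in $r(s)$ on the ball of radius $R$. By (2.3), the right-hand side is a contraction of the ball of radius $R$ in $C([0,T],E)$ as soon as $CLRT^\theta\le1/2$. This condition on $T$ is deterministic, and the fixed point $r$ is adapted.

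Set $\rho=\vartheta r$ and $b=-r/T$ on $[0,T]$, and $\rho=b=0$ afterwards. Then $\rho$ is continuous, $\rho(0)=\eta$, and $\int_0^\infty\|b\|_{\mathcal H}^2dt$ is finite. On $\{\tau>T\}$, the product rule gives

$$\dot\rho=\mathcal L\rho+F(x+\rho)-F(x)+b$$

when both sides are tested against any $e_k$. This equation therefore holds in the mild sense, and $x+\rho$ solves (1.2) from $a'$ with the additional drift $b$.

By Lemma 4.2, almost surely on $\{\tau>T\}$, the path $x+\rho$ extends to an element of $\mathcal A$. If $\zeta$ were finite, $x$ would then be bounded on $[0,\zeta)$, contrary to Lemma 2.4. So $x$ is global, and it lies in $\mathcal A$ because $\rho$ vanishes after time $T$. Letting $T\to0$ proves Theorem 4.1 in this case. $\square$

4.2. *The preconditioned case.* We begin with the usual energy estimate. Let $dy=-y\,dt+\sqrt2\,d\tilde w$ with $y(0)=a$. Since $y(t)$ has the law of $e^{-t}a+\sqrt{1-e^{-2t}}\,\tilde w(1)$, each moment of $\|y(t)\|$ is bounded in $t$. The difference $v=x-y$ satisfies $v(0)=0$ and

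$$\dot v=-v+\mathcal Kx+\mathcal GF(x)=\mathcal{GL}v+\mathcal Ky+\mathcal GF(v+y).$$

The first expression shows that $v$ is $C^1$ with values in $\tilde{\mathcal H}$. The second, with (2.1) and (H4), gives

$$\frac12\frac d{dt}\|v\|_\sim^2=-\|v\|_{1/2}^2+\langle\mathcal Ky,v\rangle_\sim+\langle v,F(v+y)\rangle\le C(1+\|y\|)^N.\tag{4.1}$$

Thus $x$ is global, and each moment of $\|x(t)\|$ grows at most polynomially.

Now take $\rho(t)=e^{-t}\eta$. The process $x+\rho$ solves (1.2) from $a'$ with the additional drift

$$b=-\mathcal K\rho+\mathcal G\big(F(x)-F(x+\rho)\big).\tag{4.2}$$

By (H4), $\|b(t)\|_\sim\le Ce^{-t}(1+\|x(t)\|)^N$, so $\mathbb E\int_0^\infty\|b\|_\sim^2dt<\infty$. Lemma 4.2 gives $x+\rho\in\mathcal A$ almost surely, and hence $x\in\mathcal A$. $\square$

4.3. *Law of large numbers.* We can now prove the main result.

PROOF OF THEOREM 2.1. Theorem 3.3 provides a point from which the solution is almost surely global. Theorem 4.1, with $\mathcal A$ the set of all paths, then gives (a). Symmetry and invariance of $\mu$ follow from Theorem 3.3.

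Let $\varphi$ be bounded and measurable, and also Lipschitz in the preconditioned case. Define

$$\bar\varphi(\omega)=\limsup_{T\to\infty}\frac1T\int_0^T\varphi(\omega(t))\,dt,\qquad h(a)=\mathbb E\bar\varphi(x_a).$$

For the stationary solution $x$, this upper limit is almost surely a limit by Birkhoff's theorem. By the Markov property and martingale convergence,

$$h(x(t))=\mathbb E[\bar\varphi(x)\mid\mathcal F_t]\longrightarrow\bar\varphi(x)\qquad\text{in }L^2.$$

Stationarity gives $\mathbb Eh(x(0))^2=\mathbb E\bar\varphi(x)^2$. Since $h(x(0))$ is a conditional expectation of $\bar\varphi(x)$, the two are almost surely equal.

There is therefore a point $a'$ such that the time averages of $\varphi(x_{a'})$ converge almost surely to the constant $h(a')$. The paths with this property form a saturated set. By Theorem 4.1, the averages converge to the same constant from every initial condition.

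Integrating over any invariant probability measure $\mu'$ gives $h(a')=\int\varphi\,d\mu'$. This proves both $\mu'=\mu$ and (c) for our functions $\varphi$. In the preconditioned case, apply the result to a countable convergence-determining family of bounded Lipschitz functions. The occupation measures then converge weakly to $\mu$ almost surely, which gives (c) for all bounded continuous $\varphi$. $\square$

REMARK 4.3. Section 4 uses the gradient structure only to obtain a stationary solution. Its conclusions therefore hold for any drift $F$ which is Lipschitz on bounded sets, satisfies (H4) in the preconditioned case, and admits an invariant probability measure.

**5. Conditioned SDEs.** We now apply Theorem 2.1 to problems 1–3, under the hypotheses of [11].

(M) $V=V_0+\tilde V$ is $C^4$, and $V_0$ is a homogeneous polynomial of degree $2j\ge2$ which is positive away from the origin. The derivatives of $\tilde V$ of order $i\le4$ are $o(1+|s|^{2j-i})$ as $|s|\to\infty$.

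(Q) If $j=1$ and $V_0(s)=\frac12\langle s,Qs\rangle$, then $QA+A^*Q-QBB^*Q<0$.

In problem 3, $X(0)$ has a positive $C^2$ density $e^{\gamma-V}$ such that, for some $\varepsilon>0$ and all large $|s|$,

$$\max\{\gamma(s),\tfrac12\langle s,\nabla\gamma(s)\rangle\}\le-\varepsilon|s|^2.\tag{5.1}$$

5.1. *The three samplers.* Let $\mathcal H=L^2([0,1],\mathbb R^d)$. Let $E$ consist of the continuous functions which vanish at $0$ (problem 1), vanish at $0$ and $1$ (problem 2), or are unrestricted (problem 3). Write $|s|_B=|B^{-1}s|$. Define $-\mathcal L$ and $\mathcal G^{-1}$ by the following quadratic forms on $H^1\cap E$, each equivalent to the squared $H^1$ norm.

| Problem | Form of $-\mathcal L$ | Form of $\mathcal G^{-1}$, when preconditioning |
|---|---|---|
| 1 | $\int\lvert h'-Ah\rvert_B^2$ | $\int\lvert h'-Ah\rvert_B^2$ |
| 2 | $\int\lvert h'-Ah\rvert_B^2$ | $\int\lvert h'\rvert_B^2$ |
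| 3 | $\varepsilon\lvert h(0)\rvert^2+\int(\lvert h'\rvert_B^2+\lvert\tilde Ah\rvert_{\tilde B}^2)$ | $\varepsilon\lvert h(0)\rvert^2+\int\lvert h'\rvert_B^2$ |

We use one result from the Gaussian theory [12, Sections 3.1 and 3.3, Theorem 4.1]. For $f=0$, and $X(0)\sim\mathcal N(0,\varepsilon^{-1}I)$ in problem 3, the target is $\mathcal N(m,(-\mathcal L)^{-1})$ for a continuous function $m$. Set

$$\Psi(s)=\tfrac12|B^*\nabla V(s)|^2-\tfrac12\operatorname{tr}\big(BB^*D^2V(s)\big)-\langle\nabla V(s),As\rangle,$$

and, for $\omega\in m+E$,

$$U(\omega-m)=-\int_0^1\Psi(\omega(u))\,du+\begin{cases}-V(\omega(1))&\text{in problem 1},\\ 0&\text{in problem 2},\\ \gamma(\omega(0))+\frac\varepsilon2|\omega(0)|^2-V(\omega(1))&\text{in problem 3}.\end{cases}$$

The sampler is $m+x$, where $x$ solves (1.2). This is how the SPDEs of [11] are defined. For example, in problem 1 with $\mathcal G=I$ the process $\omega=m+x$ solves

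$$\partial_t\omega=(\partial_u+A^*)(BB^*)^{-1}(\partial_u-A)\omega-\nabla\Psi(\omega)+\sqrt2\,\partial_tw,$$

with $\omega(t,0)=x^-$ and $\partial_u\omega(t,1)=A\omega(t,1)+f(\omega(t,1))$. The next result covers Theorems 6.1, 6.3, 7.1, 7.2, 8.2 and 8.4 of [11].

THEOREM 5.1. *In each of problems 1–3, with or without preconditioning, the conclusions of Theorem 2.1 hold, and the translate of $\mu$ by $m$ is the target distribution.*

PROOF. *The target.* By (M), $\langle s,(BB^*)^{-1}(As+f(s))\rangle\le C(1+|s|^2)$, so (1.1) does not explode. Girsanov's theorem and Itô's formula show that, for a given starting point, its law has density

$$\exp\Big(V(\omega(0))-V(\omega(1))-\int_0^1\Psi(\omega(u))\,du\Big)$$

with respect to the law for $f=0$. This settles problem 1, and conditioning on $\omega(1)$ settles problem 2. In problem 3, multiply by the ratio of the initial densities. The law of $Y$ given $X$ is the same in both models, so Bayes' formula gives the stated density.

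*The linear part.* Choose $\alpha\in(1/4,1/2)$. Interpolation between $L^2$ and $H^1$ gives $\mathcal H^\alpha\subset H^{2\alpha}\subset C^{2\alpha-1/2}$, and density of $\mathcal H^{1/2}$ gives $\mathcal H^\alpha\subset E$. An orthonormal basis $(\phi_k)$ of $\mathcal H^\alpha$ therefore satisfies

$$\sum_k|\phi_k(u)|^2\le C,\qquad\sum_k|\phi_k(u)-\phi_k(u')|^2\le C|u-u'|^{4\alpha-1}.$$

By Kolmogorov's criterion, $\sum\xi_k\phi_k$ has a version in $E$. This is the Gaussian condition in (H1).

Each form in the table differs from $\mathcal E_0(h)=\int(|h'|_B^2+|h|^2)$ by a bilinear form bounded by $C\|h_1\|\,\|h_2\|_{H^1}$. To see this, integrate by parts in the lower-order term containing $h_1'$. Since $\langle\mathcal Kh_1,h_2\rangle_\sim=\langle h_1,h_2\rangle_\sim-\langle h_1,h_2\rangle_{1/2}$, this proves (H3).

In an eigenbasis of $BB^*$, the semigroup $S_0$ of $\mathcal E_0$ consists of damped scalar heat semigroups with Dirichlet or Neumann conditions. It is thus strongly continuous on $E$. By the preceding bound, its generator is $\mathcal L+P$, where $P$ is bounded from $E$ to the dual space $\mathcal H^{-1/2}$. The norm of $e^{t\mathcal L}:\mathcal H^{-1/2}\to\mathcal H^\alpha$ is at most $Ct^{\theta-1}$. Duhamel's formula then gives, for $t\le1$,

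$$\|S_0(t)h-e^{t\mathcal L}h\|=\Big\|\int_0^te^{(t-s)\mathcal L}PS_0(s)h\,ds\Big\|\le Ct^\theta\|h\|,$$

first for $h\in H^1\cap E$ and then, by density, for all $h\in E$. This completes (H1).

*The nonlinear part.* Let $\psi$ be $V$ or $\Psi$. By (M), $\nabla\psi=\nabla\psi_0+o(|s|^{q-1})$, where $\psi_0$ is homogeneous of some degree $q\ge2$ and positive away from the origin. For $\psi=\Psi$ and $j>1$, we have $\psi_0=\frac12|B^*\nabla V_0|^2$, which is positive by Euler's identity. For $\psi=\Psi$ and $j=1$, positivity is exactly (Q).

Hence $\langle s,\nabla\psi(s)\rangle\ge c|s|^q-C$ and $|\nabla\psi(s)|\le C(1+|s|)^{q-1}$. In particular $\psi$ is bounded below, which together with (5.1) gives (H2). Young's inequality yields

$$\langle s,\nabla\psi(s+s')\rangle\ge-C(1+|s'|)^q.$$

Since $D^2\psi$ grows polynomially, the contributions of $V$ and $\Psi$ to $F$ satisfy (H4). Theorem 2.1 now applies in every case except the preconditioned smoother, which we treat next.

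5.2. *The preconditioned smoother.* Here $F$ contains the further term $G(x(t,0)+m(0))\delta_0$, where $G(s)=\nabla\gamma(s)+\varepsilon s$. Condition (5.1) gives $\langle s,G(s)\rangle\le C$, but it does not imply (H4). That assumption was used only in Section 4.2, where two changes suffice. We identify vectors with constant functions, which belong to $\tilde{\mathcal H}=H^1$.

First, replace $(v,y)$ by $(\bar v,\bar y)=(v+k,y-k)$, where $k(t)=y(t,0)+m(0)$. The argument of $G$ is now $\bar v(t,0)$, so $\langle\bar v,F(\bar v+\bar y)\rangle\le C(1+\|y\|)^N$. The equation for $\bar v$ is

$$d\bar v=\big(\mathcal{GL}\bar v+\mathcal GF(\bar v+\bar y)+\mathcal Ky-\mathcal{GL}k-y(t,0)\big)dt+\sqrt2\,d\tilde w(t,0).$$

Let $Z=1+\|\bar v\|_\sim^2$ and $q\ge1$. By Itô's formula and the estimate in (4.1), the drift of $Z^q$ is at most

$$C_qZ^{q-1}(1+\|y\|)^N\le Z^q+C_q'(1+\|y\|)^{Nq}.$$

Stopping when $Z$ becomes large shows that $x$ is global and that $\mathbb E\|x(t)\|^{2q}\le C_qe^t$.

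Second, take $\rho(t)=e^{-t}(\eta-\eta(0))+(1-t)_+\eta(0)$. This adds the constant function $\dot\rho+\rho$ to the control (4.2). On $[0,1]$ the control is pathwise bounded. For $t>1$ we have $\dot\rho+\rho=0$ and $\rho(t,0)=0$, so $G$ cancels from (4.2) and $\mathbb E\|b(t)\|_\sim^2\le Ce^{-t}$. Lemma 4.2 applies as before, and the rest of the proof is unchanged. $\square$

**6. Conclusions.** The sampling theorem follows from one bound on reversible approximations and one shift of the noise for each equation. Without preconditioning, a potential which is bounded above and has a derivative Lipschitz on bounded sets is enough.

The argument is qualitative and gives no rate of convergence. It also bypasses, and does not reprove, the auxiliary moment bounds for general dissipative drifts in [11, Theorems 2.6 and 2.10].
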